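\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mass}{mass}
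\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Std}{Std}

\title{Sharp constants for the cylindrical width of transitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_k(d)$ be the least radius such that every finite transitive set of unit vectors in dimension $d$ fits in a cylinder of that radius about a subspace of codimension $k$. We prove that $\rho_k(d)^{-2}=\kappa_k^{-2}\log(d/k)+O(1)$, uniformly for $1\le k\le d$. The constants $\kappa_k$ rise from $2$ to an explicit limit, which is $\sqrt{2\pi}$ over $\CC$ and $2.607\ldots$ over $\R$. This sharpens a theorem of Sah, Sawhney, and Zhao, who found the order of magnitude of $\rho_k(d)$ for $k\le d/(\log d)^C$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In high dimensions, an orbit of a finite group cannot be well spread over the sphere. Let $\F$ be $\R$ or $\CC$, and call a finite subset of the unit sphere $\Sph(\F^d)$ \emph{transitive} if it is an orbit of a group of linear isometries. (The group may always be taken to be finite.) Green \cite{Gre20}, answering a question of Zhao, showed that such a set stays within $O(1/\sqrt{\log d})$ of a suitable hyperplane.

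To discuss higher codimension, put
\[
\rho_k(X)=\min_{\dim W=k}\ \sup_{x\in X}\nm{\proj_Wx}_2,\qquad \rho_k(d)=\sup_X\rho_k(X),
\]
where $W$ runs over $\F$-linear subspaces and $X$ over finite transitive subsets of $\Sph(\F^d)$. Thus $\rho_k(X)$ is the radius of the thinnest cylinder containing $X$ whose axis is a subspace of codimension $k$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ with $C$ absolute. In particular, implied constants do not depend on $k$ unless we say so.

\begin{theorem}[Sah--Sawhney--Zhao \cite{SSZ}]\label{thm:ssz}
For some absolute constant $C$ and all $1\le k\le d/(\log(3d))^C$, one has $\rho_k(d)\lesssim1/\sqrt{\log(d/k)}$.
\end{theorem}

They also gave a lower bound of the same order, and conjectured that $\rho_k(d)\lesssim1/\sqrt{\log(2d/k)}$ for all $k\le d$ \cite[Conjecture~1.4]{SSZ}.

Our main result replaces the order of magnitude by an asymptotic formula, with a bounded error term over the whole range of $k$.

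\begin{theorem}\label{thm:main}
For each of the fields $\R$ and $\CC$ there is a sequence $2=\kappa_1\le\kappa_2\le\cdots$ such that, for all $1\le k\le d$,
\[
\frac1{\rho_k(d)^2}=\frac{\log(d/k)}{\kappa_k^2}+O(1).
\]
\end{theorem}

The sharp constant depends on the codimension, and its limit depends on the field. Let $\xi$ be a standard Gaussian in $\F$, normalized by $\E|\xi|^2=1$, and set
\[
\kappa_\infty=2\int_0^\infty\sqrt{\PP[|\xi|>t]}\,dt=
\begin{cases}2.607\ldots&\text{if }\F=\R,\\ \sqrt{2\pi}&\text{if }\F=\CC.\end{cases}
\]

\begin{theorem}\label{thm:limit}
For every $k\ge1$ we have $0<\kappa_\infty-\kappa_k\lesssim k^{-1/5}$.
\end{theorem}

For example, over $\CC$ the two theorems give an absolute constant $C$ such that
\[
\rho_k(d)\le\sqrt{\frac{2\pi}{\log(d/k)-C}}\qquad\text{whenever }\log(d/k)>C,
\]
and they show that this is optimal up to the value of $C$:
\[
\rho_k(d)^{-2}=\frac1{2\pi}\log(d/k)+O(1)\qquad\text{whenever }(\log d)^5\le k\le d.
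\]
The same holds over $\R$ with $\kappa_\infty^2$ in place of $2\pi$. Since $\rho_k(d)\le1$, the conjecture quoted above is a consequence. The sets showing optimality are centrally symmetric, so allowing affine axes does not change $\rho_k(d)$.

For $2\le k<\infty$ we identify $\kappa_k$ through an extremal problem for Lorentz norms (see \eqref{eq:F}), but we do not find a closed form. Our proof shows that $\kappa_k$ is at most
\[
\sigma_k=2\int_0^\infty\sqrt{\PP[\sqrt k\,|\theta_1|>t]}\,dt,\qquad\theta\text{ uniform on }\Sph(\F^k).
\]

\begin{question}
Is $\kappa_k=\sigma_k$ for all sufficiently large $k$?
\end{question}

\begin{remark}
The passage from general groups to primitive ones, the use of random subspaces depending only on the group, and the idea of averaging over scales come from \cite{Gre20,SSZ}. From \cite{SSZ} we also take the use of Gaussian-like subspaces for upper bounds, and of a random vector of $W$ for lower bounds. Like those papers, we rely on the classification of finite simple groups. The main new ingredients are Lemma~\ref{lem:typical} and the approximate additivity proved in Section~\ref{sec:perm}.
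\end{remark}

\section{Proof strategy}\label{sec:strategy}

Let $\Gamma_n$ be the group generated by the permutation matrices and the diagonal isometries of $\F^n$. We show that orbits of $\Gamma_d$ are extremal, up to a bounded change in $\rho_k^{-2}$. For these orbits the optimal value of $\rho_k^{-2}$ is the least energy of a vector meeting certain constraints. We prove that optimal vectors can be cut apart and glued together at a bounded cost in energy, which forces the energy to be linear in $\log(d/k)$ up to a bounded error.

\subsection{Preliminaries}

We identify $w\in\F^n$ with the function on $(0,\infty)$ equal to $w_i$ on $(i-1,i]$ and to $0$ beyond $n$. For a function $w$, let $w_I=w\one_I$, and let $w^\succ$ be the nonincreasing rearrangement of $|w|$. The dilations
\[
D_Nw(t)=N^{-1/2}w(t/N)\qquad(N>0)
\]
preserve the $L^2$ inner product. For integer $m$, the map $D_m$ embeds $\F^n$ in $\F^{mn}$.

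A \emph{weight} is a nonincreasing function $u\colon(0,\infty)\to[0,\infty)$ that is integrable near $0$. We put
\[
\nm w_u=\ip{u,w^\succ}=\int_0^\infty u(t)w^\succ(t)\,dt,
\]
which is additive in $u$. Replacing $u$ by the vector $(\int_{i-1}^iu)_{i\le n}$ leaves $\nm\cdot_u$ unchanged on $\F^n$ and does not increase $\nm u_2$. For $v,w\in\F^n$, the rearrangement inequality gives $\nm w_{v^\succ}=\max_{\gamma\in\Gamma_n}|\ip{\gamma v,w}|$. Hence $\nm\cdot_u$ is a seminorm, and
\begin{equation}\label{eq:dual}
\max_{\gamma\in\Gamma_n}\nm{\proj_W\gamma v}_2=\max_{w\in\Sph(W)}\nm w_{v^\succ}.
\end{equation}

\begin{definition}
Let $1\le k\le n$. A weight $u$ is \emph{$(k,n)$-admissible} if every $k$-dimensional subspace of $\F^n$ contains a unit vector $w$ with $\nm w_u\ge1$. Let $F_k(n)$ be the minimum of $\nm u_2^2$ over all such weights.
\end{definition}

By compactness the minimum is attained by a vector in $\R^n$, which we call \emph{$(k,n)$-optimal}. By \eqref{eq:dual},
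\begin{equation}\label{eq:Fmeaning}
F_k(n)^{-1/2}=\max_{v\in\Sph(\F^n)}\rho_k(\Gamma_nv).
\end{equation}
The quantity $F_k(n)$ is at least $1$, nondecreasing in $n$, and nonincreasing in $k$. We often use admissibility in the following form: if $\dim W=k$ and $A\colon W\to\F^n$ is linear, then
\begin{equation}\label{eq:maps}
\nm{Aw}_u\ge\nm{Aw}_2\quad\text{for some }w\in\Sph(W).
\end{equation}
(If $A$ is not injective, take $w$ in its kernel.)

\begin{definition}
Let $\chi_t=t^{-1/2}\one_{(0,t]}$. The \emph{height} and \emph{mass} of a weight are
\[
\hgt(u)=\sup_{t>0}\ip{u,\chi_t},\qquad\mass(u)=\frac12\int_0^\infty u(t)t^{-1/2}\,dt.
\]
\end{definition}

Both are invariant under dilations, and $u(t)\le\hgt(u)t^{-1/2}$. Since $\mass(\chi_t)=1$, a weight $b$ of finite mass equals $\int\chi_t\,d\mu(t)$ almost everywhere, for a positive measure $\mu$ of total mass $\mass(b)$. It follows that
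\begin{equation}\label{eq:cost}
\hgt(b)\le\nm b_2\le\mass(b),\qquad\nm{u+b}_2^2\le\nm u_2^2+2\hgt(u)\mass(b)+\mass(b)^2.
\end{equation}
In particular, if $a^{(n)}=(\sqrt i-\sqrt{i-1})_{i\le n}$, then for all $w\in\F^n$,
\begin{equation}\label{eq:a}
\nm w_2\le\mass(w^\succ)=\nm w_{a^{(n)}},\qquad\text{and}\qquad\nm{a^{(n)}}_2^2=\mass(a^{(n)})=\tfrac14\log n+O(1).
\end{equation}
Thus $F_k(n)\le\frac14\log n+O(1)$.

\subsection{Reductions}

The first step is the cutting and gluing statement.

\begin{proposition}\label{prop:additive}
There is an absolute constant $C$ such that, for every $k$, the function $f(j)=F_k(2^jk)$ satisfies
\begin{align}
f(i+j)&\ge f(i)+f(j)-C,\label{eq:cut}\\
f(2j)&\le2f(j+1)+C\label{eq:glue}
\end{align}
for all integers $i,j\ge0$.
\end{proposition}

Next we locate the growth rate of $F_k$.

\begin{proposition}\label{prop:slope}
For every $k$,
\[
\kappa_\infty^{-2}<\sigma_k^{-2}\le\liminf_{n\to\infty}\frac{F_k(n)}{\log n}\le\limsup_{n\to\infty}\frac{F_k(n)}{\log n}\le\kappa_\infty^{-2}+O(k^{-1/5}).
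\]
\end{proposition}

The last step compares an arbitrary finite group with $\Gamma_d$.

\begin{proposition}\label{prop:reduction}
For all $1\le k\le d$ we have $F_k(d)-O(1)\le\rho_k(d)^{-2}\le F_k(d)$.
\end{proposition}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}]
By \eqref{eq:cut}, the function $f-C$ is superadditive. Fekete's lemma shows that $\alpha=\lim f(j)/j$ exists and that $f(j)\le\alpha j+C$. By \eqref{eq:a} we have $\alpha\le\frac14\log2$. By \eqref{eq:glue}, the function $\tilde f(i)=f(i+2)+C$ satisfies $\tilde f(2i)\le2\tilde f(i)$, and iterating gives $\tilde f(i)\ge\alpha i$. Hence $f(j)=\alpha j+O(1)$.

Proposition~\ref{prop:slope} gives $\alpha>0$, so we may define $\kappa_k$ by $\kappa_k^{-2}=\alpha/\log2$. As $F_k$ is nondecreasing,
\begin{equation}\label{eq:F}
F_k(n)=\kappa_k^{-2}\log(n/k)+O(1)\qquad(1\le k\le n).
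\end{equation}
The sequence $\kappa_k$ is nondecreasing, and Proposition~\ref{prop:slope} gives $2\le\kappa_k\le\sigma_k<\kappa_\infty$ and $\kappa_\infty-\kappa_k\lesssim k^{-1/5}$. Since $\sigma_1=2$, we have $\kappa_1=2$. Finally, combine \eqref{eq:F} with Proposition~\ref{prop:reduction}.
\end{proof}

Only the last sentence used Proposition~\ref{prop:reduction}, so we are free to use \eqref{eq:F} and these properties of $\kappa_k$ in its proof.

\subsection{Paper outline}

Section~\ref{sec:gauss} contains the probabilistic estimates and the proof of Proposition~\ref{prop:slope}. Proposition~\ref{prop:additive} is proved in Section~\ref{sec:perm}. Section~\ref{sec:prim} treats primitive groups over both fields, and Section~\ref{sec:red} deduces Proposition~\ref{prop:reduction}.

\section{Gaussian profiles}\label{sec:gauss}

Let $T(t)=\PP[|\xi|>t]$, let $q$ be the weight supported on $(0,1]$ with $|\{q>t\}|=T(t)$, and put $q_N=D_Nq$. Then
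\[
\nm q_2=1,\qquad\int q=\E|\xi|\ge\sqrt{2/\pi},\qquad q(t)\lesssim t^{-1/4},\qquad2\mass(q)=\kappa_\infty.
\]
If $p,p'$ are square-integrable weights, then
\begin{equation}\label{eq:W2}
\nm{p-p'}_2^2\le\int|p^2-p'^2|=\int_0^\infty2t\,\bigl||\{p>t\}|-|\{p'>t\}|\bigr|\,dt.
\end{equation}
The standard facts on nets, concentration, and Gaussian matrices used below can be found in \cite{Ver18}.

\subsection{Subspaces with a prescribed profile}

The first lemma is an instance of Milman's argument for Dvoretzky's theorem. Bartl and Mendelson \cite{BM22,BM26} prove much finer estimates of this kind.

\begin{lemma}\label{lem:WN}
For every real $N\ge k$ there is a $k$-dimensional subspace $W_N\subseteq\F^{\lfloor N\rfloor}$, depending only on $k$ and $\lfloor N\rfloor$, such that $\nm{w^\succ-q_N}_2\lesssim(k/N)^{1/4}$ for all $w\in\Sph(W_N)$.
\end{lemma}

\begin{proof}
Monotonicity of $q$ gives $\ip{q_N,q_{\lfloor N\rfloor}}\ge\sqrt{\lfloor N\rfloor/N}$, so $\nm{q_N-q_{\lfloor N\rfloor}}_2\lesssim N^{-1/2}$. We may thus take $N$ to be an integer. We may also assume that $\eps=(k/N)^{1/4}$ is small.

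The function $\Delta(z)=\nm{N^{-1/2}z^\succ-q_N}_2$ on $\F^N$ is $N^{-1/2}$-Lipschitz. For a standard Gaussian vector $z$, applying \eqref{eq:W2} after the dilation $D_{1/N}$ gives
\[
\E\Delta(z)^2\le\int_0^\infty2t\sqrt{T(t)/N}\,dt\lesssim N^{-1/2}.
\]
By Gaussian concentration, $\PP[\Delta(z)>C\eps]\le e^{-N\eps^2}=e^{-k/\eps^2}$ for a suitable absolute $C$.

Let $A$ be an $N\times k$ standard Gaussian matrix, and take an $\eps$-net of $\Sph(\F^k)$ of size at most $(3/\eps)^{2k}$. With positive probability, $\nm A_{\mathrm{op}}\lesssim\sqrt N$ and $\Delta(A\theta)\le C\eps$ throughout the net. Then $\Delta(A\theta)\lesssim\eps$ for every unit $\theta$, and in particular $N^{-1/2}\nm{A\theta}_2=1+O(\eps)$. Let $W_N$ be the image of $A$.
\end{proof}

For a square-integrable weight $u$, put $\omega_N(u)=\max_{w\in\Sph(W_N)}\nm w_u$. By Cauchy--Schwarz,
\begin{equation}\label{eq:test}
\omega_N(u)\le\ip{u,q_N}+O\bigl((k/N)^{1/4}\bigr)\nm{u_{(0,N]}}_2.
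\end{equation}
Now $\ip{u,q_N}=\int q(t)\sqrt Nu(Nt)\,dt$, and the function $N\mapsto\sqrt Nu(Nt)$ has norm $t^{-1/2}\nm u_2$ in $L^2(dN/N)$. As in the usual proof of Hardy's inequality, Minkowski's inequality therefore gives
\begin{equation}\label{eq:hardy}
\Bigl(\int_{Bk}^\infty\omega_N(u)^2\,\frac{dN}N\Bigr)^{1/2}\le\bigl(2\mass(q)+O(B^{-1/4})\bigr)\nm u_2\qquad(B\ge1).
\end{equation}

We also need to discretize arbitrary spaces of bounded functions. For a function $\phi$ on a probability space, $\phi^\succ$ denotes the weight supported on $(0,1]$ with the same distribution as $|\phi|$.

\begin{lemma}\label{lem:sample}
Let $\Omega$ be a finite set or a sphere with its uniform probability measure, and let $\mathcal E$ be a space of continuous functions $\Omega\to\F$ of dimension at most $k$. For every integer $N\ge1$ there is a linear map $A\colon\mathcal E\to\F^N$ with
\[
\nm{(A\phi)^\succ-D_N\phi^\succ}_2\lesssim k^{1/2}N^{-1/4}\nm\phi_\infty\qquad(\phi\in\mathcal E).
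\]
\end{lemma}

\begin{proof}
The sets $\{|\phi|>t\}$ with $\phi\in\mathcal E$ and $t\ge0$ are positivity sets of the functions $|\phi|^2-t^2$, which lie in a real vector space of dimension at most $k^2+1$. They therefore form a class of VC dimension at most $k^2+1$. For a class of VC dimension at most $D$ and a sample of $N$ independent points, the largest difference between empirical and true measure has expectation $O(\sqrt{D/N})$ \cite[Theorem~8.3.23]{Ver18}. Fix a sample $x_1,\dots,x_N$ for which this difference is $O(k/\sqrt N)$, put $A\phi=N^{-1/2}(\phi(x_i))_{i\le N}$, and apply \eqref{eq:W2} to $D_{1/N}(A\phi)^\succ$ and $\phi^\succ$.
\end{proof}

\subsection{A random vector in an arbitrary subspace}

We next show that, for large $k$, no subspace does noticeably better than the Gaussian profiles. This is in the spirit of the theorem of Diaconis and Freedman \cite{DF84} that typical projections are Gaussian. We need an error independent of $n$, even when the coordinates live on many different scales.

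\begin{lemma}\label{lem:typical}
Let $W\subseteq\F^n$ have dimension $k$, and let $g$ be $k^{-1/2}$ times a standard Gaussian vector in $W$, so that $\E\nm g_2^2=1$. If $u$ is a weight with $\ip{u,q_N}\ge1$ for all real $N\ge k$, then
\[
\E\nm g_u\ge1-O\bigl(\hgt(u)k^{-1/5}\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ be the matrix of $\proj_W$ and let $p_i=P_{ii}/k$. Then $p_i\le1/k$ and $\sum p_i=1$. Discard the coordinates with $p_i=0$. The variables $g_i/\sqrt{p_i}$ are standard Gaussians with correlations $c_{ij}=P_{ij}/\sqrt{P_{ii}P_{jj}}$, and $P^2=P$ gives
\[
\sum_jp_j|c_{ij}|^2=1/k\qquad\text{for every }i.
\]

Fix $t>0$, and let $Z_t=\#\{i:|g_i|>t\}$ and $\tau_i=T(t/\sqrt{p_i})$. The indicators of $|g_i|>t$ and $|g_j|>t$ have covariance at most $|c_{ij}|^2\sqrt{\tau_i\tau_j}$. Indeed, after multiplying $g_j$ by a unit scalar we may assume that $c_{ij}\ge0$. In the Hermite expansion of the covariance (on $\R$ or $\R^2$), the term of degree $l\ge1$ carries a factor $c_{ij}^l$, and the term of degree $1$ vanishes because the indicators are even. Using $2\sqrt{\tau_i\tau_j}\le\tau_ip_j/p_i+\tau_jp_i/p_j$, we obtain
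\begin{equation}\label{eq:var}
\Var Z_t\le\frac1k\sum_i\frac{\tau_i}{p_i}.
\end{equation}

Let $K=\hgt(u)$ and $\varphi(x)=\int_0^xu$. Then $\varphi$ is concave, $\varphi(x)\le K\sqrt x$, and
\[
\nm g_u=\int_0^\infty\varphi(Z_t)\,dt,\qquad\ip{u,q_{1/p_i}}=\int_0^\infty\varphi(\tau_i/p_i)\,dt.
\]
For $h>0$ define the concave function
\[
\varphi_h(x)=\frac1h\int_h^{2h}\bigl(\varphi(x+y)-\varphi(y)\bigr)\,dy.
\]
It satisfies $0\le\varphi(x)-\varphi_h(x)\le K\min(\sqrt x,\sqrt{2h})$, and its derivative is Lipschitz with constant $u(h)/h\le Kh^{-3/2}$. Apply Taylor's theorem, and then Jensen's inequality to $\E Z_t=\sum_ip_i(\tau_i/p_i)$. Together with \eqref{eq:var}, this gives
\begin{align*}
\E\varphi(Z_t)&\ge\varphi_h(\E Z_t)-Kh^{-3/2}\Var Z_t\\
&\ge\sum_ip_i\Bigl(\varphi(\tau_i/p_i)-K\min\bigl(\sqrt{\tau_i/p_i},\sqrt{2h}\bigr)-\frac{K\tau_i}{kh^{3/2}p_i^2}\Bigr).
\end{align*}
Take $h=\eta^2/t^2$ with $\eta=k^{-1/4}$, integrate over $t$, and substitute $t=\sqrt{p_i}\,z$ in the $i$-th term. As $1/p_i\ge k$, we find
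\[
\E\nm g_u\ge1-K\int_0^\infty\min\Bigl(\sqrt{T(z)},\frac{\sqrt2\eta}z\Bigr)dz-\frac K{k\eta^3}\int_0^\infty z^3T(z)\,dz.
\]
The minimum is at most $T(z)^{1/10}(\sqrt2\eta/z)^{4/5}$, so both errors are $O(Kk^{-1/5})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
We take the inequalities from right to left. The weight $u(t)=\kappa_\infty^{-1}t^{-1/2}$ has bounded height, and $\ip{u,q_N}=1$ for all $N$. On $\F^n$ it defines the same norm as $2\kappa_\infty^{-1}a^{(n)}$. Since $\E\nm g_2\le1$, Lemma~\ref{lem:typical} shows that $(1+O(k^{-1/5}))2\kappa_\infty^{-1}a^{(n)}$ is $(k,n)$-admissible when $k$ is large. With \eqref{eq:a}, this bounds the upper limit. For bounded $k$, \eqref{eq:a} alone suffices.

In this paragraph, constants may depend on $k$. Apply Lemma~\ref{lem:sample} to the functions $\theta\mapsto\sqrt k\ip{x,\theta}$ on $\Sph(\F^k)$, where $x\in\F^k$. For unit $x$ they all have the same rearrangement $\tilde q$, with $\nm{\tilde q}_2=1$ and $2\mass(\tilde q)=\sigma_k$. So for large $N$, Lemma~\ref{lem:WN} holds with $\tilde q$ in place of $q$, and hence so does \eqref{eq:hardy} for large $B$. A $(k,n)$-optimal $u$ has $\omega_N(u)\ge1$ for $N\le n$, whence
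\[
\log(n/(Bk))\le\bigl(\sigma_k+O(B^{-1/4})\bigr)^2F_k(n).
\]
Letting $n\to\infty$ and then $B\to\infty$ bounds the lower limit.

Finally, let $\tilde T(t)=\PP[\sqrt k|\theta_1|>t]$. By polar coordinates, $|\xi|$ is distributed as $R\sqrt k|\theta_1|$, where $R$ is independent of $\theta$, has positive density on $(0,\infty)$, and satisfies $\E R^2=1$. The strict form of Jensen's inequality, for the probability measure $R^2\,d\PP$, gives
\[
\sqrt{T(t)}=\Bigl(\E\bigl[R^2\cdot R^{-2}\tilde T(t/R)\bigr]\Bigr)^{1/2}>\E\Bigl[R\sqrt{\tilde T(t/R)}\Bigr]\qquad(t>0).
\]
Integrating over $t$ yields $\kappa_\infty>\sigma_k$.
\end{proof}

\section{Permutation groups}\label{sec:perm}

In this section we prove Proposition~\ref{prop:additive}. To cut or glue, we discard the coordinates of $W$ that live near the relevant scale. Paying for these coordinates directly requires a weight of mass about $\log k$, which is too expensive. However, discarding them changes the Euclidean norm only to second order. The following lemma turns this observation into a cost independent of $k$.

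In Lemmas~\ref{lem:repair} and~\ref{lem:delete}, the implied constant in the conclusion depends only on those in the hypotheses.

\begin{lemma}\label{lem:repair}
Let $K\ge1$ and $n,y\ge k$. Let $u,b$ be square-integrable weights with $\hgt(u)\lesssim K$ and $\mass(b)\lesssim\log(2kK)$. Suppose that
\begin{enumerate}
\item[(i)] $\ip{u,q_N}\ge1-O(K)\bigl((k/N)^{1/5}+(y/N)^{1/5}\one_{N\ge y}\bigr)$ for $k\le N\le n$;
\item[(ii)] every $k$-dimensional $W\subseteq\F^n$ contains a unit vector $w$ with $\nm w_u+\nm w_b^2\ge1$.
\end{enumerate}
Then $F_k(n)\le\nm u_2^2+O(K^{3/2})$.
\end{lemma}

\begin{proof}
The weight $e_x=\sum_{j\ge0}2^{-j/10}\chi_{2^jx}$ has bounded mass. For $N\ge x$, the term with $N\le2^jx<2N$ shows that $\ip{e_x,q_N}\gtrsim(x/N)^{1/10}$. Put
\[
u_1=u+C\sqrt K(e_k+e_y),\qquad u_2=u_1+2\chi_n.
\]
Since $\ip{u,q_N}\ge0$ and $\min(1,s)\le\sqrt s$, hypothesis (i) gives $\ip{u_1,q_N}\ge1$ for $k\le N\le n$, provided that $C$ is large.

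On $(0,n]$ the weight $u_2$ agrees with $u_1+2\max(t,n)^{-1/2}$. The latter has height $O(K)$, and its inner product with $q_N$ is at least $2\E|\xi|\ge1$ for $N\ge n$. So Lemma~\ref{lem:typical} applies. For every $k$-dimensional $W\subseteq\F^n$, with $g$ as in that lemma, it gives
\[
\E\nm g_{u_2}\ge1-\eps^4/2,\qquad\text{where }\eps=C'K^{1/4}k^{-1/20}
\]
and $C'$ is a large constant.

We claim that $v=u_2+\eps b$ is $(k,n)$-admissible. Given $W$, take $w$ as in (ii). If $\nm w_b\le\eps$, then $\nm w_v\ge\nm w_u+\nm w_b^2\ge1$. Otherwise consider $z=g+\eps^2w\in W$. By convexity and the symmetry of $g$, we have $\E\nm z_{u_2}\ge\E\nm g_{u_2}$ and $\E\nm z_b\ge\eps^2\nm w_b\ge\eps^3$. Therefore
\[
\E\nm z_v\ge1+\eps^4/2>\sqrt{1+\eps^4}\ge\E\nm z_2,
\]
so some $z\in W$ has $\nm z_v>\nm z_2$. This proves the claim.

The weight $v-u$ has mass $O(\sqrt K+\eps\log(2kK))=O(\sqrt K)$, and \eqref{eq:cost} finishes the proof.
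\end{proof}

To say which coordinates of $W$ live near a given scale, we order them by repeatedly extracting an Auerbach basis.

\begin{lemma}\label{lem:order}
Let $W\subseteq\F^n$ have dimension $k$. After a permutation of the coordinates, the following hold for all $w\in W$.
\begin{enumerate}
\item[(a)] If $y$ is a positive multiple of $k$ and $i>y$, then $|w_i|\le ky^{-1/2}\nm w_{\chi_y}$.
\item[(b)] If $0\le y<Y$ are multiples of $k$, then $\nm{w_{(y,Y]}}_2\le\nm w_b$. Here $b=b_{y,Y}$ is a weight depending only on $k,y,Y$, and $\mass(b)\lesssim\log(2kY/\max(y,1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the coordinates as linear functionals on $W$, and list them in groups of $k$ as follows. Among the coordinates not yet listed, choose a basis of their span whose determinant has the largest absolute value. By Cramer's rule, every unlisted coordinate is a combination of this basis with coefficients of modulus at most $1$. List this basis next, padded to $k$ coordinates (or as many as remain). For $i>y$, averaging over the first $y/k$ groups gives $|w_i|\le(k/y)\sum_{l\le y}|w_l|$, which implies (a).

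For (b) with $y=0$, take $b=a^{(Y)}$ and use \eqref{eq:a}. For $y>0$, let $z=w_{(y,Y]}$ and $s=y/k^2$. Then
\[
\nm z_2\le\mass(z^\succ)\le\sqrt s\,\nm z_\infty+\frac12\int_s^Yt^{-1/2}w^\succ(t)\,dt.
\]
By (a) we may take $b=\chi_y+\frac12\max(t,s)^{-1/2}\one_{(0,Y]}$, whose mass is $\frac32+\frac14\log(Y/s)$.
\end{proof}

\subsection{Cutting}

Let $I_0=(0,k]$ and $I_j=(2^{j-1}k,2^jk]$ for $j\ge1$.

\begin{lemma}\label{lem:delete}
Let $K\ge1$, and let $v$ be a square-integrable $(k,n)$-admissible weight with
\begin{equation}\label{eq:regular}
\hgt(v)\lesssim K,\qquad\ip{v,q_N}\ge1-O(K)(k/N)^{1/5}\quad(k\le N\le n).
\end{equation}
Then $F_k(n)\le\nm v_2^2-\nm{v_{I_j}}_2^2+O(K^{3/2})$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Write $I=I_j=(y,x]$, and put
\[
Y=\lceil kK\rceil^2x,\qquad v'=(v-v_I)^\succ,\qquad u=v'+C\chi_Y,\qquad b=b_{y,Y},
\]
with $C$ large. Then $\hgt(u)\lesssim K$ and $\mass(b)\lesssim\log(2kK)$. Also $\nm u_2^2\le\nm v_2^2-\nm{v_I}_2^2+O(K)$ by \eqref{eq:cost}. It remains to check (i) and (ii) in Lemma~\ref{lem:repair}. For every weight $p$, the rearrangement inequality gives
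\begin{equation}\label{eq:loss}
\ip{v,p}\le\ip{v',p}+\int_Ivp.
\end{equation}

For $p=q_N$ the last integral vanishes when $N\le y$, and in general it is at most
\[
\hgt(v)\int_0^{x/N}t^{-1/2}q(t)\,dt\lesssim K(x/N)^{1/4}.
\]
As $x\le2\max(y,k)$, this proves (i) with $\max(y,k)$ in the role of $y$.

Given $W$, order the coordinates as in Lemma~\ref{lem:order}. By \eqref{eq:maps} there is a unit $w\in W$ such that $z=w-w_{(y,Y]}$ satisfies
\[
\nm z_v\ge\nm z_2\ge\nm z_2^2\ge1-\nm w_b^2.
\]
All but at most $y$ coordinates of $z$ have modulus at most $kY^{-1/2}\nm w_{\chi_Y}$. Therefore
\[
\int_Ivz^\succ\le\hgt(v)\sqrt x\cdot kY^{-1/2}\nm w_{\chi_Y}\le C\nm w_{\chi_Y}.
\]
Now \eqref{eq:loss} and $z^\succ\le w^\succ$ give $\nm z_v\le\nm w_u$, proving (ii).
\end{proof}

It follows that an optimal vector cannot put much energy on any one scale.

\begin{lemma}\label{lem:regular}
If $v$ is $(k,n)$-optimal, then $\nm{v_{I_j}}_2\lesssim1$ for all $j$, and \eqref{eq:regular} holds with $K=1$.
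\end{lemma}

\begin{proof}
Let $K=\max(1,\max_j\nm{v_{I_j}}_2)$. Applying Cauchy--Schwarz on each $I_j\cap(0,t]$ and summing a geometric series gives $\int_0^tv\lesssim K\sqrt t$. For $k\le N\le n$ we have $\nm{v_{(0,N]}}_2\lesssim K\sqrt{\log(2N/k)}$ and $\omega_N(v)\ge1$. By \eqref{eq:test}, then, \eqref{eq:regular} holds for this $K$ with absolute implied constants. Since $F_k(n)=\nm v_2^2$, Lemma~\ref{lem:delete} gives $\nm{v_{I_j}}_2^2\lesssim K^{3/2}$ for every $j$. Thus $K^2\lesssim K^{3/2}$, and $K\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cut}]
Let $v$ be $(k,2^{i+j}k)$-optimal and let $m=2^i$. The weight $v_{(0,mk]}$ is $(k,mk)$-admissible, so $\nm{v_{(0,mk]}}_2^2\ge f(i)$. The weight $\tilde v=D_{1/m}v$ is $(k,2^jk)$-admissible, because $\nm w_{\tilde v}=\nm{D_mw}_v$. It inherits \eqref{eq:regular} with $K=1$ from $v$, since $\ip{\tilde v,q_N}=\ip{v,q_{mN}}$. Applying Lemma~\ref{lem:delete} to $\tilde v$ and $I_0$ gives
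\[
f(j)\le\nm v_2^2-\nm{v_{(0,mk]}}_2^2+O(1)\le f(i+j)-f(i)+O(1).\qedhere
\]
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of \eqref{eq:glue}]
Let $m=2^j$ and $n=mk$. We must show that $F_k(mn)\le2F_k(2n)+O(1)$. Let $v$ be $(k,2n)$-optimal, and let $u_0$ be the nonincreasing rearrangement of the concatenation of $v$ and $D_mv$. Then $\nm{u_0}_2^2=2\nm v_2^2$ and $u_0\ge\max(v,D_mv)$. By Lemma~\ref{lem:regular}, $\hgt(u_0)\le2\hgt(v)\lesssim1$. Put
\[
i_0=\lceil10\log_2(2k)\rceil,\qquad u=u_0+C\sum_{i\ge i_0}k^22^{-i/5}\chi_{2^in},\qquad b=b_{n,2^{i_0}n},
\]
with $C$ large. We have $\mass(u-u_0)\lesssim1$ and $\mass(b)\lesssim\log(2k)$. By \eqref{eq:cost}, it suffices to check (i) and (ii) of Lemma~\ref{lem:repair} in dimension $mn$, with $K=1$ and $y=n$.

Condition (i) follows from Lemma~\ref{lem:regular}: use $\ip{u,q_N}\ge\ip{v,q_N}$ for $k\le N\le n$, and $\ip{u,q_N}\ge\ip{v,q_{N/m}}$ for $n\le N\le mn$.

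For (ii), let $W\subseteq\F^{mn}$ have dimension $k$, and order the coordinates as in Lemma~\ref{lem:order}. We compress $W$ into $\F^{2n}$ by keeping the first $n$ coordinates, discarding those in $(n,2^{i_0}n]$, and sampling the rest. For $i_0\le i<j$ let $J_i=(2^in,2^{i+1}n]$. Apply Lemma~\ref{lem:sample}, with $N=2^ik$, to the functions $l\mapsto\sqrt{2^in}\,w_l$ on the integers of $J_i$. By Lemma~\ref{lem:order}(a), these functions are bounded by $k\nm w_{\chi_{2^in}}$. We obtain linear maps $A_i\colon W\to\F^{2^ik}$ with
\begin{equation}\label{eq:sampleerror}
\nm{(D_mA_iw)^\succ-(w_{J_i})^\succ}_2\lesssim k^22^{-i/4}\nm w_{\chi_{2^in}}\qquad(w\in W).
\end{equation}
Let $A'w$ be the concatenation of the $A_iw$, which is empty if $j\le i_0$. It has at most $2^jk=n$ coordinates, so $Aw=(w_{(0,n]},A'w)$ defines a linear map $W\to\F^{2n}$. By \eqref{eq:maps} there is a unit $w\in W$ with $\nm{Aw}_2\le\nm{Aw}_v$.

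Let $w'=\sum_{i_0\le i<j}w_{J_i}$. After permuting the coordinates of $D_mA'w$ and multiplying them by unit scalars, we can write it as $w'+\sum_i\delta_i$, where $\delta_i$ is supported on $J_i$ and $\nm{\delta_i}_2$ is the left side of \eqref{eq:sampleerror}. On the one hand,
\[
\nm{Aw}_2\ge\nm{w_{(0,n]}+w'}_2-\sum_i\nm{\delta_i}_2\ge1-\nm w_b^2-\sum_i\nm{\delta_i}_2.
\]
On the other hand, $\nm{A'w}_v=\nm{D_mA'w}_{D_mv}$, so
\[
\nm{Aw}_v\le\nm{w_{(0,n]}}_v+\nm{w'}_{D_mv}+\sum_i\nm{\delta_i}_{D_mv}\le\nm w_{u_0}+\sum_i\nm{v_{(0,2^ik]}}_2\nm{\delta_i}_2.
\]
In the last step we used that $w_{(0,n]}$ and $w'$ have disjoint supports, and that $\delta_i$ has at most $2^in$ nonzero coordinates. Lemma~\ref{lem:regular} gives $\nm{v_{(0,2^ik]}}_2\lesssim\sqrt{i+1}$. By \eqref{eq:sampleerror}, the error sums in the last two displays total at most $\nm w_{u-u_0}$ when $C$ is large. Hence $\nm w_u+\nm w_b^2\ge1$, as required.
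\end{proof}

\section{Primitive representations}\label{sec:prim}

We write $\mathsf U(V)$ for the group of linear isometries of an inner product space $V$ over $\F$. A finite group $H\le\mathsf U(V)$ is \emph{primitive} if it permutes the summands of no orthogonal decomposition of $V$ into two or more nonzero subspaces. Let $\Std_r=\{x\in\F^r:\sum x_i=0\}$, with its action of the symmetric group $\Sym_r$.

Passing from a complex subspace to a real one would lose a constant factor, so we need a structure theorem over both fields. The following is a variant of \cite[Proposition~4.2]{Gre20}, and its proof follows the method of Collins \cite{Col08} and Green.

\begin{proposition}\label{prop:structure}
Let $H\le\mathsf U(V)$ be finite and primitive, and let $m=\dim V$. Then one of the following holds.
\begin{enumerate}
\item[(S)] For every $x\in V$, the orbit $Hx$ is covered by $\exp(O(m^{3/4}))$ real subspaces of real dimension at most $2$.
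\item[(A)] We have $V=\Std_r\otimes V'$ with $\dim V'\le m^{1/3}$. Moreover, there is a finite primitive $H'\le\mathsf U(V')$ such that every element of $H$ has the form $\pi\otimes h'$ with $\pi\in\Sym_r$ and $h'\in H'$.
\end{enumerate}
\end{proposition}

We use three known facts.
\begin{enumerate}
\item The generalized Fitting subgroup of a finite group contains its own centralizer. It is the product of the Fitting subgroup and the layer, and the layer is a central product of quasisimple groups, called the components \cite[\S31]{Asc00}.
\item If a nonabelian finite simple group $S$ is not alternating and has a nontrivial complex projective representation of degree at most $m$, then $\log|S|\lesssim(\log m)^2$. This follows from the classification and the Landazuri--Seitz bounds \cite{LS74}.
\item For large $r$, the only nontrivial irreducible complex representation of the double cover of $A_r$ of degree less than $r^2/5$ is the standard representation of $A_r$ (see \cite{Ras77,KT12}).
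\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
The isotypic components of a normal subgroup are orthogonal and are permuted by $H$, so every normal subgroup acts isotypically. Let $Z$ be a maximal abelian normal subgroup. The $\F$-algebra $\mathbb K$ spanned by $Z$ is then a field, isomorphic to $\R$ or $\CC$. Thus $Z$ is cyclic. Since $H$ acts on $\mathbb K$ by $\F$-algebra automorphisms, $H_0=C_H(Z)$ has index at most $2$. The orbit $Hx$ is covered by $[H:Z]$ spaces of the form $\mathbb Khx$, so (S) holds if $\log[H_0:Z]\lesssim m^{3/4}$.

Let $P$ and $E$ be the Fitting subgroup and the layer of $H_0$. By maximality, every abelian normal subgroup of $H$ inside $H_0$ lies in $Z$. In particular $Z(P)=Z(PE)=Z$. By fact (1), $H_0/Z$ embeds in $\Aut_Z(P)\times\Aut(E)$, where $\Aut_Z$ denotes the automorphisms fixing $Z$ pointwise. We will use the crude bound $\log|\Aut(S)|\lesssim(\log|S|)^2$, valid for every finite group $S$.

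If $P$ had nilpotency class $c\ge3$, the $(c-1)$-st term of its lower central series would be abelian, normal in $H$, and not central in $P$. This is impossible, so $[P,P]\le Z$. Every $p\in P\setminus Z$ is therefore conjugate in $P$ to $\zeta p$ for some $1\ne\zeta\in Z$, and so has trace zero over $\mathbb K$. It follows that coset representatives of $Z$ in $P$ are linearly independent over $\mathbb K$, and $[P:Z]\le m^2$. Hence
\[
|\Aut_Z(P)|\le|\Aut(P/Z)|\,|\operatorname{Hom}(P/Z,Z)|\le\exp(O(\log^2m)).
\]

Let $Q_1,\dots,Q_t$ be the components, and let $S_i=Q_i/Z(Q_i)$. As $E$ acts isotypically, each of its complex irreducible constituents is faithful. Such a constituent has dimension at most $m$ and is a tensor product of faithful irreducible representations $U_i$ of the $Q_i$. So $\prod\dim U_i\le m$ and $t\le\log_2m$. Since $E$ is perfect, $\Aut(E)$ embeds in $\Aut(\prod S_i)$, which has order at most $t!\prod|\Aut(S_i)|$.

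Fix a large absolute constant $C_0$. Suppose that no $S_i$ is an alternating group $A_r$ with $r\ge C_0m^{2/3}$. Fact (2), and $\Aut(A_r)=\Sym_r$ for $r\ge7$, then give $\log[H_0:Z]\lesssim m^{2/3}\log^2(2m)$. So (S) holds.

Otherwise, say $S_1=A_r$ with $r\ge C_0m^{2/3}$. By fact (3), $U_1$ is the standard representation and $Q_1=A_r$. Since $(r-1)^2>m$, no other component is isomorphic to $Q_1$, so $Q_1$ is normal in $H$. As $\Std_r$ is absolutely irreducible, we may write $V=\Std_r\otimes V'$ isometrically, with $Q_1$ acting on the first factor and its commutant on the second. Here $\dim V'=m/(r-1)\le m^{1/3}$.

Each $h\in H$ acts on $Q_1$ as conjugation by a unique $\pi\in\Sym_r$, and then $h=\pi\otimes h'$ with $h'\in\mathsf U(V')$. The map $h\mapsto h'$ is a homomorphism. Its image $H'$ is primitive, since an orthogonal decomposition of $V'$ permuted by $H'$ would give one of $V$ permuted by $H$.
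\end{proof}

The next lemma is a form of the little Grothendieck inequality.

\begin{lemma}\label{lem:groth}
Let $z=(z_1,\dots,z_n)\in\F^n\otimes U$ and $y\in\R^n$ satisfy $\nm{z_i}_2\le y_i$ for all $i$. For every nonzero subspace $W\subseteq\F^n$,
\[
\nm{\proj_{W\otimes U}z}_2^2\le2\max_{w\in\Sph(W)}\nm w_{y^\succ}^2.
\]
If $\dim U=1$, the factor $2$ can be omitted.
\end{lemma}

\begin{proof}
The case $\dim U=1$ is the rearrangement inequality. In general, let $g$ be a standard Gaussian vector in $U$ and put $\zeta_i=\nm{z_i}_2\operatorname{sgn}\ip{z_i,g}$, with the inner product linear in its first argument. Then $\E[\zeta\otimes g]=(\E|\xi|)z$. By Bessel's inequality,
\[
(\E|\xi|)^2\nm{\proj_{W\otimes U}z}_2^2=\nm{\E[(\proj_W\zeta)\otimes g]}_2^2\le\E\nm{\proj_W\zeta}_2^2.
\]
Now apply the scalar case to $\zeta$, and recall that $(\E|\xi|)^2>1/2$.
\end{proof}

To place subspaces inside $\Std_r^{\oplus n}\subseteq\F^{nr}$, choose $\lfloor r/2\rfloor$ disjoint pairs of coordinates in each summand. Let $\iota\colon\F^{n\lfloor r/2\rfloor}\to\Std_r^{\oplus n}$ be the isometry that puts $(w_i,-w_i)/\sqrt2$ on the $i$-th pair. Then
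\begin{equation}\label{eq:iota}
\nm{\iota w}_u=\nm w_{D_{1/2}u},\qquad\nm{D_{1/2}u}_2=\nm u_2.
\end{equation}

\begin{definition}
A finite group $H\le\mathsf U(V)$ has \emph{gain $\beta$ in dimension $\ell$} if there is a random $\ell$-dimensional subspace $U\subseteq V$ such that
\[
\E\max_{h\in H}\nm{\proj_Uhx}_2^2\le\beta^{-1}\nm x_2^2\qquad\text{for all }x\in V.
\]
\end{definition}

This is the notion underlying \cite[Definition~2.1]{SSZ}. We need only rough estimates for it.

\begin{lemma}\label{lem:gain}
Let $H\le\mathsf U(V)$ be finite and primitive, and let $1\le\ell\le m=\dim V$. Then $H$ has gain $\gtrsim\log(2m/\ell)$ in dimension $\ell$. In case \textup{(S)} it has gain $\gtrsim(m/\ell)^{1/4}$.
\end{lemma}

\begin{proof}
In case (S), choose $U$ uniformly. For a fixed unit vector $e$, concentration on the sphere gives $\PP[\nm{\proj_Ue}_2>\sqrt{\ell/m}+t]\le2e^{-cmt^2}$, with $c>0$ absolute. Take a union bound over real orthonormal bases of the subspaces covering $Hx$. This yields
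\[
\E\max_h\nm{\proj_Uhx}_2^2\lesssim(\ell/m+m^{-1/4})\nm x_2^2\lesssim(\ell/m)^{1/4}\nm x_2^2.
\]

In case (A) we may assume that $m/\ell$ is large, since gain $1$ is trivial. Put $s=\dim V'$, $r'=\lfloor r/2\rfloor$, and $k'=\lceil\ell/s\rceil$. Then $r'/k'\gtrsim\min(r,m/\ell)\ge(m/\ell)^{2/3}$. Choose $N\in[k',r']$ with density proportional to $1/N$, and let $W_N$ be the $k'$-dimensional space from Lemma~\ref{lem:WN}. Let $U$ be an $\ell$-dimensional subspace of $\iota W_N\otimes V'$, depending only on $\lfloor N\rfloor$.

For $x=(x_1,\dots,x_r)\in V\subseteq\F^r\otimes V'$, the group $H$ only permutes the numbers $y_i=\nm{x_i}_2$. By Lemma~\ref{lem:groth}, \eqref{eq:iota}, and \eqref{eq:hardy} with $B=1$,
\[
\E\max_h\nm{\proj_Uhx}_2^2\le2\,\E\,\omega_N(D_{1/2}y^\succ)^2\lesssim\frac{\nm x_2^2}{\log(r'/k')}.\qedhere
\]
\end{proof}

\section{Reduction to permutation groups}\label{sec:red}

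An irreducible group permutes a family of blocks. If the blocks have bounded dimension, we lose only a bounded amount by using one direction in each. If they are large, their gain pays for every constant factor that we lose.

\begin{lemma}\label{lem:wreath}
Let $H\le\mathsf U(V_0)$ be finite, with gain $\beta$ in dimension $\ell$. Let $V\subseteq\F^N\otimes V_0$ and $n'$ be given by either
\[
V=\F^N\otimes V_0,\quad n'=N,\qquad\text{or}\qquad V=\Std_r^{\oplus n}\otimes V_0,\quad N=nr,\quad n'=n\lfloor r/2\rfloor.
\]
Suppose that $X\subseteq\Sph(V)$ lies in one orbit of $H\wr\Sym_N$. Then, with $\rho_k(X)$ computed inside $V$,
\begin{align}
\rho_k(X)^{-2}&\ge F_k(n')&&\text{if }k\le n',\label{eq:wr1}\\
\rho_k(X)^{-2}&\ge\tfrac12\beta F_{k'}(n')&&\text{if }k'\le n'\text{ and }k\le k'\ell.\label{eq:wr2}
\end{align}
\end{lemma}

\begin{proof}
Fix $(x_1,\dots,x_N)\in X$. By the definition of gain, there is an $\ell$-dimensional $U\subseteq V_0$ for which the numbers $y_i=\max_h\nm{\proj_Uhx_i}_2$ satisfy $\nm y_2^2\le1/\beta$. By the definition of $F_{k'}$, and by \eqref{eq:iota} in the second case, there is a $k'$-dimensional $W\subseteq\F^N$ with $W\otimes V_0\subseteq V$ and
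\[
\max_{w\in\Sph(W)}\nm w_{y^\succ}^2\le\nm y_2^2/F_{k'}(n').
\]
The projection of any point of $X$ to $\F^N\otimes U$ has block norms bounded by a permutation of $y$. So Lemma~\ref{lem:groth} gives \eqref{eq:wr2}, using any $k$-dimensional subspace of $W\otimes U$. For \eqref{eq:wr1}, take $U$ to be any line, so that $\nm y_2\le1$ and the factor $2$ is absent.
\end{proof}

\begin{proposition}\label{prop:irred}
If $X\subseteq\Sph(\F^d)$ is an orbit of a finite irreducible group $G\le\mathsf U(\F^d)$, then $\rho_k(X)^{-2}\ge\kappa_k^{-2}\log(d/k)-O(1)$ for all $1\le k\le d$.
\end{proposition}

\begin{proof}
Fix a large absolute integer $m_0$ and let $L=\log(d/k)$. Since $\rho_k(X)\le1$, we may assume that $L$ is large in terms of $m_0$. From \eqref{eq:F}, $\kappa_{k'}\le\kappa_\infty$, and $F_{k'}\ge1$, we have
\begin{equation}\label{eq:rough}
F_{k'}(n')\gtrsim1+\log(n'/k')\qquad(1\le k'\le n').
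\end{equation}

Choose an orthogonal decomposition $\F^d=V_1\oplus\dots\oplus V_n$ into nonzero subspaces permuted by $G$, with $n\ge1$ maximal. By irreducibility, $G$ is transitive on the summands. The group $H$ induced on $V_1$ by its stabilizer is primitive, since the translates of a decomposition of $V_1$ permuted by $H$ would give a finer decomposition of $\F^d$. Identifying the summands by elements of $G$, we have $\F^d=\F^n\otimes V_1$ and $G\le H\wr\Sym_n$. Let $m=\dim V_1$, and apply Proposition~\ref{prop:structure} to $H$.

\emph{Case \textup{(S)}.} If $m\le m_0$, then $n\ge d/m_0\ge k$, and \eqref{eq:wr1} and \eqref{eq:F} give the result. Otherwise put
\[
k'=\min(k,n),\qquad\ell=\lceil k/n\rceil,\qquad L_1=\log(n/k'),\qquad L_2=\log(m/\ell).
\]
Then $k\le k'\ell\le2k$, so $L_1+L_2\ge L-\log2$. Also $L_2\ge\min(\log m_0,L-\log2)$, which is large. By \eqref{eq:wr2}, \eqref{eq:rough}, and Lemma~\ref{lem:gain}, there is an absolute $c>0$ with
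\[
\rho_k(X)^{-2}\ge ce^{L_2/4}(1+L_1)\ge(1+L_2)(1+L_1)\ge L.
\]
This suffices, as $\kappa_k\ge2$.

\emph{Case \textup{(A)}.} Now $\F^d=\Std_r^{\oplus n}\otimes V'$, and the elements of $G$ are restrictions of elements of $H'\wr\Sym_{nr}$. Let $s=\dim V'\le d^{1/3}$ and $n'=n\lfloor r/2\rfloor\ge d/(2s)$. If $s\le m_0$, then \eqref{eq:wr1} and \eqref{eq:F} again give the result.

Otherwise put $\ell=\lceil s/m_0\rceil$ and $k'=\lceil k/\ell\rceil$. By Lemma~\ref{lem:gain}, $H'$ has gain $\gtrsim\log m_0$ in dimension $\ell$. Considering $k'=1$ and $k'>1$ separately, we see that
\[
\frac{n'}{k'}\ge\min\Bigl(\frac{d^{2/3}}2,\frac d{4m_0k}\Bigr)\ge e^{L/2}.
\]
So \eqref{eq:wr2} and \eqref{eq:rough} give $\rho_k(X)^{-2}\ge c'L\log m_0$, with $c'>0$ independent of $m_0$. This is at least $L$ when $m_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Over $\R$ the group $\Gamma_d$ is finite. Over $\CC$ each of its orbits is a Hausdorff limit of finite transitive sets, obtained by restricting the nonzero matrix entries to roots of unity of a large even order. So $\rho_k(d)^{-2}\le F_k(d)$ by \eqref{eq:Fmeaning}.

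For the other inequality we may assume that $D=d/(4k)\ge1$. Let
\[
\psi(t)=\max(1,\kappa_k^{-2}\log t-C),
\]
with $C$ the constant from Proposition~\ref{prop:irred}. The function $t/\psi(t)$ is increasing, because $\kappa_k^{-2}<1$. By \eqref{eq:F}, it suffices to show that $\rho_k(Gv)^2\le1/\psi(D)$ for every finite $G\le\mathsf U(\F^d)$ and every unit vector $v$.

Decompose $\F^d$ orthogonally into irreducible subspaces $V_j$ of dimensions $d_j$, and write $v=\sum v_j$ accordingly. Let $1\le k_j\le\min(k,d_j)$. Since $\kappa_{k_j}\le\kappa_k$, Proposition~\ref{prop:irred} provides a $k_j$-dimensional $W_j\subseteq V_j$ with
\begin{equation}\label{eq:pieces}
\max_{g\in G}\nm{\proj_{W_j}gv}_2^2\le\frac{\nm{v_j}_2^2}{\psi(d_j/k_j)}.
\end{equation}

Suppose first that the summands with $d_j\ge D$ have total dimension at least $d/2$. For these summands take $k_j=\min(k,\lfloor d_j/D\rfloor)$. Then $\sum k_j\ge k$, because $\lfloor d_j/D\rfloor\ge d_j/(2D)$. Also $d_j/k_j\ge D$, so the right sides of \eqref{eq:pieces} sum to at most $1/\psi(D)$. Any $k$-dimensional subspace of $\bigoplus W_j$ will do.

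Otherwise the summands with $d_j<D$ have total dimension more than $d/2$. Those with $\nm{v_j}_2^2>4d_j/d$ have total dimension less than $d/4$. Since $d/4=kD$, at least $k$ summands satisfy both $d_j<D$ and $\nm{v_j}_2^2\le4d_j/d$. Take $k_j=1$ in $k$ of them. For each, the right side of \eqref{eq:pieces} is at most
\[
\frac4d\cdot\frac{d_j}{\psi(d_j)}\le\frac4d\cdot\frac D{\psi(D)}=\frac1{k\psi(D)}.
\]
The sum of these $k$ lines is the required subspace.
\end{proof}

\end{document}
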